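\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\def\R{\mathbb R}
\def\Dx{\Delta_x}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\La{\Lambda}
\def\E{\mathcal E}
\def\HH{\mathcal H}
\def\A{\mathcal A}
\def\en{\mathbf e}
\def\re{\operatorname{Re}}

\begin{document}
\title[Supercritical wave equation with fractional damping]{Infinite energy solutions for supercritical wave equations with fractional damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semi-linear wave equation with damping $\gamma(-\Dx+1)^{1/2}\Dt u$ in an arbitrary domain of $\R^3$. Global regularity and smooth attractors were known for non-linearities of at most quintic growth. We pass this exponent for every $\gamma>0$. The non-linearity $|u|^qu$ is admissible for $q<8/(2-3\gamma)$ if $\gamma<2/3$, and for all $q$ if $\gamma\geq2/3$. For $\gamma>2/3$ even exponential and faster growth is allowed. Every weak infinite-energy solution becomes bounded and regular at once, solutions are unique for data in scaling-subcritical Morrey spaces, and all solutions are attracted by a smooth locally compact attractor. The proofs rest on a monotonicity formula whose weight is a power of the Poisson kernel.
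\end{abstract}

\subjclass[2020]{35B41, 35B45, 35B65, 35L71}
\keywords{fractional damping, supercritical wave equation, monotonicity formula, Morrey spaces, attractor}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a domain, bounded or not, with no assumptions on its boundary. We are concerned with the regularity and the long-time dynamics of solutions of
\begin{equation}\label{eq}
\begin{cases}
\Dt^2u+\gamma(-\Dx+1)^{\theta}\Dt u-\Dx u+\lambda_0u+f(u)=g,\quad x\in\Omega,\\
u|_{\partial\Omega}=0,\qquad (u,\Dt u)|_{t=0}=\xi_0=(u_0,u_1),
\end{cases}
\end{equation}
where $\theta=\frac12$ and $\gamma,\lambda_0>0$. The force $g$ lies in the uniformly local space $L^2_b(\Omega)$, and the data have uniformly locally finite energy. The function $f\in C^1(\R)$ satisfies
\begin{equation}\label{f1}
f(u)u\geq-M,\qquad |f'(u)|\leq C(1+|u|^q),\qquad 4<q\leq\infty,
\end{equation}
where $q=\infty$ means that no growth condition is imposed. We also assume that $f=G'+f_0$, where $G\in C^2(\R)$ and, for some $\sigma\in(0,\frac12]$,
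\begin{equation}\label{f2}
G(0)=G'(0)=0,\qquad G''\geq1,\qquad GG''\geq\sigma(G')^2,\qquad f_0^2\leq C(1+G).
\end{equation}
This holds with $\sigma=\frac12$ for $|u|^qu$, for polynomials of odd degree with positive leading coefficient, and for $\sinh u$ and $ue^{u^2}$. It holds with some $\sigma>0$ under the customary hypothesis
\begin{equation}\label{f3}
-C+a|u|^q\leq f'(u)\leq C(1+|u|^q),\qquad a>0,
\end{equation}
see Remark \ref{rem f}. Equations of this type describe waves whose attenuation depends on the frequency. Damping with $\theta=\frac12$ also arises when a membrane interacts with a viscous fluid \cite{KC}.

We first recall how the admissible growth depends on $\theta$. Under \eqref{f3}, Kalantarov and Zelik \cite{KZ} obtained well-posedness and smooth attractors in bounded domains for all finite $q$ if $\theta\in[\frac34,1]$, and for $q<8\theta/(3-4\theta)$ if $\theta\in(\frac12,\frac34)$. The whole space is treated in \cite{CDY}. The last bound decreases to $4$ as $\theta\to\frac12$. For $\theta=0$ the theory reaches $q=4$, see \cite{KSZ,MSSZ}. Without damping, real supercritical defocusing waves are now known to blow up in higher dimensions \cite{CIP,SWZ}.

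For $\theta=\frac12$ the damping has the same scaling as the wave operator, so $q=4$ is energy-critical for every $\gamma$. Savostianov and Zelik \cite{SZ} settled this case in bounded domains with the multiplier $(-\Dx)^{1/2}u$. They conjectured that $4$ is the critical exponent, while noting that further Lyapunov functionals might exist. The work closest to ours is that of Savostianov \cite{S}. Using the multiplier $u^3$, he proved uniqueness, smoothing and the existence of a locally compact attractor for \eqref{eq} in smooth unbounded domains when $q=4$. Both papers observe that their space-time estimates persist for $q>4$, but neither derives smoothness or uniqueness there. We know of no later large-data result of this kind for $\theta=\frac12$ and any $q>4$.

Our purpose is to develop the theory in the supercritical range
\begin{equation}\label{range}
1-\frac4q<s_*,\qquad s_*:=\begin{cases}\min\{2,\frac32\gamma\},&\sigma=\frac12,\\ \min\{2,\gamma\},&\sigma<\frac12.\end{cases}
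\end{equation}
For $\sigma=\frac12$ this means
\[
q<\frac8{2-3\gamma}\ \text{ if }\gamma<\tfrac23,\qquad q<\infty\ \text{ if }\gamma=\tfrac23,\qquad\text{no growth restriction if }\gamma>\tfrac23 .
\]
For $\sigma<\frac12$ the bound is $q<4/(1-\gamma)$ and the threshold is $\gamma=1$. In both cases the range is non-empty for every $\gamma>0$. Under \eqref{f1}, \eqref{f2} and \eqref{range} we prove the following.
\begin{enumerate}
\item A global weak solution exists for all data of uniformly locally finite energy. \emph{Every} weak solution is dissipative, and for $t>0$ it satisfies $u\in L^\infty$ and $\Dx u,\nabla\Dt u\in L^2_b$ (Theorems \ref{th ex}, \ref{th bdd} and \ref{th sm}).
\item The weak solution is unique if the initial energy in balls of radius $r\leq1$ is $O(r^s)$ for some $s>1-\frac4q$ (Theorem \ref{th uniq}). This covers data in $H^2_b\times H^1_b$, and the state of any solution at any positive time.
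\item A smooth locally compact attractor attracts all weak solutions (Theorem \ref{th attr}).
\end{enumerate}
Thus the quintic exponent is not the threshold for regularity or for the attractor theory of \eqref{eq}. The value $s=1-\frac4q$ is the one left invariant by the scaling $u\mapsto\lambda^{2/q}u(\lambda t,\lambda x)$. We do not decide whether rougher solutions can branch at $t=0$, nor whether \eqref{range} is necessary. For $q\leq4$ the results of \cite{S} need neither \eqref{f2} nor an extra condition on the data.

The new tool is the monotonicity formula of Theorem \ref{th mon}. It shows that, for $t>0$ and $s<s_*$, a modified energy in balls of radius $r$ is $O(r^s)$, however fast $f$ grows. Several ingredients are borrowed. The reduction of \eqref{eq} to a first order parabolic system and the multiplier in Lemma \ref{lem 3/2} come from \cite{SZ}, and the weighted framework comes from \cite{S}. Lemma \ref{lem conv} refines the C\'ordoba--C\'ordoba inequality \cite{CC}. Backward kernels are familiar as weights from Struwe's formula \cite{Struwe}. Two-point inequalities were used for Markov semigroups in complex time by Liskevich and Perelmuter \cite{LP}.

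Sections \ref{s.sp} and \ref{s.fr} contain the function spaces and the linear estimates. Solutions are defined in Section \ref{s.ex}. The monotonicity formula is explained on a model in Section \ref{s.model} and proved in Section \ref{s.reg}. Sections \ref{s.u}, \ref{s.sm} and \ref{s.a} deal with uniqueness, smoothing and the attractor. The Appendix proves existence and the dissipative estimate.

\section{Weighted, uniformly local and Morrey spaces}\label{s.sp}
Functions on $\Omega$ are extended by zero. We write $(y,w)=\int_\Omega yw\,dx$, without conjugation, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. Let $A=-\Dx+1$ with Dirichlet conditions and $\La=A^{1/2}$, so that $D(\La)=H^1_0(\Omega)$. Constants $c,C$ and increasing functions $Q$ depend only on $\gamma,\lambda_0,f,G$ and the exponents involved.

\begin{Def}
Let $\phi(x)=e^{-\eb\sqrt{1+|x-x_0|^2}}$, $x_0\in\R^3$. For $j\in\{0,\frac12,1\}$ put
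\[
\HH^j_\phi=\{y:\phi y\in D(\La^j)\},\qquad \|y\|_{j,\phi}=\|\La^j(\phi y)\|.
\]
The space $\E_b$ consists of the pairs $\xi=(u_0,u_1)$ with $\|\xi\|_{\E_b}:=\sup_{x_0}(\|u_0\|_{1,\phi}+\|u_1\|_{0,\phi})<\infty$.
\end{Def}
The number $\eb>0$ is fixed and small in terms of $\gamma$ and $\lambda_0$, and $12\eb\leq1-\frac4q$. All estimates are uniform in $x_0$. The set $C_0^\infty(\Omega)$ is dense in $\HH^j_\phi$. Bounded Lipschitz functions are multipliers of these spaces (for $j=\frac12$, by interpolation).

\begin{Def}
For $1\leq p<\infty$ and $0\leq s\leq3$ the Morrey norm is given by
\[
|y|_{p,s}^p=\sup_{x_0\in\R^3,\ 0<r\leq1}r^{-s}\int_{B^r_{x_0}}|y|^p\,dx,
\]
where $B^r_{x_0}$ is the ball of radius $r$ about $x_0$. We set $|y|_{\infty,s}=\|y\|_{L^\infty}$.
\end{Def}
Thus $|\cdot|_{p,0}$ is the norm of $L^p_b(\Omega)$, and $|u_0|_{6,0}\leq C\|\xi\|_{\E_b}$ by the Sobolev inequality.

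\begin{lemma}\label{lem P}
Let $P_t(x)=t(t+|x|)^{-4}e^{-c_0|x|}$ with $c_0>0$. For $0<t\leq1$ and $1\leq p\leq p_1\leq\infty$,
\[
|P_t*y|_{p_1,s}\leq Ct^{-(3-s)(\frac1p-\frac1{p_1})}|y|_{p,s}.
\]
\end{lemma}
\begin{proof}
Since $\|P_t\|_{L^1}\leq C$, the case $p_1=p$ is Minkowski's inequality. H\"older's inequality and summation over dyadic annuli give $|P_t*y|^p\leq CP_t*|y|^p\leq Ct^{s-3}|y|^p_{p,s}$, which is the case $p_1=\infty$. The remaining cases follow from $|w|^{p_1}\leq\|w\|_{L^\infty}^{p_1-p}|w|^p$.
\end{proof}

\section{Estimates for the fractional laplacian}\label{s.fr}
Let $p_r$ be the convolution kernel of $e^{-r\sqrt{1-\Dx}}$ in the whole space, and let $k_r=\int_r^\infty p_\tau\,d\tau$. In terms of modified Bessel functions,
\[
p_r(x)=\frac{rK_2(\ell)}{2\pi^2\ell^2},\qquad k_r(x)=\frac{K_1(\ell)}{2\pi^2\ell},\qquad \ell=\sqrt{r^2+|x|^2}.
\]
Let $(h,d)$ stand for either $(p,3)$ or $(k,2)$. Then $p_t*h_r=h_{r+t}$, and the standard asymptotics of $K_j$ give
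\begin{equation}\label{h}
\begin{gathered}
0<h_r(x)\leq C(r+|x|)^{-d}e^{-|x|/2},\qquad |\nabla h_r|+|\partial_rh_r|\leq C(1+r^{-1})h_r,\\
h_r(x)\geq cr^{-d}\ \text{ for }|x|\leq r\leq1,\qquad p_r(x)\leq Cr|x|^{-4}e^{-|x|/2}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop ker}
The kernel of $e^{-t\La}$ is symmetric and lies between $0$ and $p_t(x-x')$. For $\omega$ in a compact subset of $\{\re\omega>0\}$ and $j=0,1,\dots$, the kernel of $\La^je^{-t\omega\La}$ is bounded in modulus by $C_jt^{-j}P_t(x-x')$, with a suitable $c_0>0$.
\end{prop}
\begin{proof}
The subordination formula, continued analytically from $\omega>0$, reads
\[
e^{-t\omega\La}=\frac{t\sqrt\omega}{2\sqrt\pi}\int_0^\infty\lambda^{-3/2}e^{-\omega t^2/(4\lambda)}e^{-\omega\lambda A}\,d\lambda .
\]
The first claim follows because the Dirichlet heat kernel is dominated by the free one. By the Gaussian bound in complex time \cite[Theorem 3.4.8]{D}, the kernel of $e^{-\omega\lambda A}$ is at most $C\lambda^{-3/2}e^{-c\lambda-c|x-x'|^2/\lambda}$ in modulus. Integration in $\lambda$ gives the case $j=0$, and Cauchy's formula in $\omega$ gives the others.
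\end{proof}

In weighted spaces, $-\La$ denotes the generator of the semigroup with this kernel. The next estimate is a variant of those in \cite[Section 3]{S}. We give a proof that needs no boundary regularity.

\begin{prop}\label{prop com}
For small $|\eb|$ we have $\phi\La\phi^{-1}=\La+B$ on $H^1_0(\Omega)$, where $\|BY\|\leq C|\eb|\,\|\La^{1/2}Y\|$.
\end{prop}
\begin{proof}
The operator $A_\phi=\phi A\phi^{-1}$ satisfies $\|(A_\phi-A)Y\|\leq C|\eb|\,\|\La Y\|$ and $\|(A_\phi+\lambda)^{-1}\|\leq2/(1+\lambda)$ for $\lambda\geq0$. By subordination $\phi\La\phi^{-1}=A_\phi^{1/2}$, so on the common core $D(A)$
\[
BY=\frac1\pi\int_0^\infty\lambda^{1/2}(A_\phi+\lambda)^{-1}(A_\phi-A)(A+\lambda)^{-1}Y\,d\lambda .
\]
It remains to use $\|\La(A+\lambda)^{-1}Y\|\leq(1+\lambda)^{-3/4}\|\La^{1/2}Y\|$.
\end{proof}

Hence the domain of $\La$ in $\HH^0_\phi$ is $\HH^1_\phi$, and $\|\phi\La y\|$ is equivalent to $\|y\|_{1,\phi}$. The form $(\La y,\phi^2w)=(y,\La(\phi^2w))$, extended by continuity, satisfies
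\begin{equation}\label{form}
\begin{gathered}
|(\La y,\phi^2w)|\leq2\|y\|_{1/2,\phi}\|w\|_{1/2,\phi},\qquad |(\La y,\phi^2w)|\leq2\|y\|_{0,\phi}\|w\|_{1,\phi},\\
\re(\La y,\phi^2\bar y)\geq\tfrac12\|y\|^2_{1/2,\phi}.
\end{gathered}
\end{equation}
The second bound uses Proposition \ref{prop com} with $-\eb$.

We regularise $\La$ by means of
\[
\Pi_\delta=(1+\delta\La)^{-1}=\int_0^\infty e^{-\tau}e^{-\delta\tau\La}d\tau,\qquad \La_\delta=\La\Pi_\delta=\delta^{-1}(1-\Pi_\delta),\qquad0<\delta\leq1.
\]
The kernel $\pi_\delta(x,x')$ of $\Pi_\delta$ is symmetric and non-negative, and $\Pi_\delta1\leq1$. Also $\Pi_\delta\phi^2\leq\phi^2$, by subordination and the inequality $\Dx\phi^2\leq\phi^2$. For real $y$ put
\[
D_\delta(y):=2y\La_\delta y-\La_\delta(y^2)=\frac1\delta\int_\Omega\pi_\delta(x,x')(y(x)-y(x'))^2dx'+\frac{1-\Pi_\delta1}\delta\,y^2\geq0 .
\]

\begin{lemma}\label{lem Pi}
(i) As $\delta\to0$, the operators $\Pi_\delta$ are uniformly bounded and converge strongly to the identity in $L^1(\phi^2dx)$, $\HH^0_\phi$ and $\HH^{1/2}_\phi$.

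(ii) For real $y\in\HH^0_\phi$, infinite values being allowed,
\[
c\sup_\delta\,(\phi^2,D_\delta(y))\leq\|y\|^2_{1/2,\phi}\leq C\|\phi y\|^2+C\liminf_{\delta\to0}\,(\phi^2,D_\delta(y)).
\]

(iii) If $\Theta:\R^n\to\R$ is $L$-Lipschitz and $\Theta(0)=0$, then $\|\Theta(U)\|_{1/2,\phi}\leq CL\|U\|_{1/2,\phi}$.
\end{lemma}
\begin{proof}
(i) The first two bounds follow from $\Pi_\delta\phi^2\leq\phi^2$ and Jensen's inequality. If $w=\Pi_\delta y$ with $y$ real, then $(\La w,\phi^2y)=(\La w,\phi^2w)+\delta\|\phi\La w\|^2$, so $\|w\|_{1/2,\phi}\leq4\|y\|_{1/2,\phi}$ by \eqref{form}. For $y\in C_0^\infty(\Omega)$ we have $\Pi_\delta y\to y$ in $H^1_0$, and density gives the convergence in general.

(ii) Let $Y=\phi y$. By symmetry of the kernel, $(\La_\delta Y,Y)\leq(1,D_\delta(Y))\leq2(\La_\delta Y,Y)$, and $(\La_\delta Y,Y)$ increases to $\|\La^{1/2}Y\|^2$ as $\delta\to0$. Next,
\[
\big|Y(x)-Y(x')-\phi(x)(y(x)-y(x'))\big|\leq\eb|x-x'|e^{\eb|x-x'|}|Y(x')|,
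\]
and $\int\pi_\delta(x,x')|x-x'|^2e^{|x-x'|/4}dx\leq C\delta$ by \eqref{h}. So $(1,D_\delta(Y))^{1/2}$ and $(\phi^2,D_\delta(y))^{1/2}$ differ by at most $C\|Y\|$.

(iii) This follows from (ii), since $D_\delta(\Theta(U))\leq L^2\sum_jD_\delta(U_j)$.
\end{proof}

The following inequality determines the range \eqref{range}.

\begin{prop}\label{prop key}
Let $r>0$ and $4\eb\leq\alpha\leq1$. Put $\zeta=h_r^\alpha$ and $m=-\partial_rh_r/h_r$, both evaluated at $x-x_0$.

(i) If $\omega\in\mathbb C\setminus\{0\}$ and $\alpha\leq\re\omega/|\omega|$, then for every complex $z\in\HH^{1/2}_\phi$
\[
\re\big[\omega(\La z,\zeta\bar z)\big]\geq\tfrac12\re\omega\ (m\zeta,|z|^2).
\]

(ii) If $0\leq y\in L^1(\phi^2dx)$, then $\liminf_{\delta\to0}(\La_\delta y,\zeta)\geq\alpha(m\zeta,y)$.
\end{prop}
\begin{proof}
By \eqref{h}, $m$ is bounded and $\zeta/\phi^2$ is bounded and Lipschitz, so all terms make sense. Write $h=h_r(\cdot-x_0)$. Since $e^{-t\La}h_r\leq h_{r+t}$,
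\begin{equation}\label{super}
\frac{\La_\delta h}h\geq m_\delta:=\frac1\delta\int_0^\infty e^{-\tau}\Big(1-\frac{h_{r+\delta\tau}}{h_r}\Big)d\tau .
\end{equation}
By \eqref{h}, $m_\delta\to m$ pointwise and boundedly as $\delta\to0$.

(i) We may assume $|\omega|=1$. Put $a=\re\omega$ and $Z=\zeta^{1/2}z$, and define $l=l(x,x')$ by $e^{2l}=h(x)/h(x')$. Symmetrising in $x$ and $x'$, we obtain
\[
\delta\re\big[\omega(\La_\delta z,\zeta\bar z)\big]=a\|Z\|^2-\re\iint\pi_\delta(x,x')\,\frac{\omega e^{\alpha l}+\bar\omega e^{-\alpha l}}2\,Z(x')\overline{Z(x)}\,dx\,dx'.
\]
As $|\sinh\alpha l|\leq\alpha|\sinh l|$ and $\alpha\leq a$,
\[
\Big|\frac{\omega e^{\alpha l}+\bar\omega e^{-\alpha l}}2\Big|^2=a^2+\sinh^2\alpha l\leq a^2\cosh^2l .
\]
Moreover $(1+e^{-2l})(1+e^{2l})=4\cosh^2l$, and therefore
\[
\cosh l\ |Z(x)||Z(x')|\leq\frac14\Big(1+\frac{h(x')}{h(x)}\Big)|Z(x)|^2+\frac14\Big(1+\frac{h(x)}{h(x')}\Big)|Z(x')|^2 .
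\]
Thus the double integral is at most $\frac a2(\Pi_\delta1+h^{-1}\Pi_\delta h,|Z|^2)$ in modulus. Using $\Pi_\delta1\leq1$ and \eqref{super}, we get
$\re[\omega(\La_\delta z,\zeta\bar z)]\geq\frac a2(m_\delta,|Z|^2)$. Lemma \ref{lem Pi}(i) and \eqref{form} allow us to let $\delta\to0$.

(ii) By concavity, $\zeta(x')\leq\zeta(x)\big(1-\alpha+\alpha h(x')/h(x)\big)$. Hence $\La_\delta\zeta\geq\alpha\zeta h^{-1}\La_\delta h\geq\alpha m_\delta\zeta$. Since $(\La_\delta y,\zeta)=(y,\La_\delta\zeta)$, the claim follows.
\end{proof}

\begin{lemma}\label{lem conv}
Let $G$ satisfy \eqref{f2}, let $G(u)\in L^1_b(\Omega)$ and $\rho=\sqrt{G(u)}$. Then, almost everywhere,
\[
G'(u)\La_\delta u\geq\La_\delta(\rho^2)+\frac\sigma{1-\sigma}D_\delta(\rho).
\]
For $\sigma=\frac12$ the right-hand side equals $2\rho\La_\delta\rho$.
\end{lemma}
\begin{proof}
Let $n=1/(1-\sigma)\in(1,2]$. We claim that for all real $y,y'$
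\begin{equation}\label{breg}
G(y')-G(y)-G'(y)(y'-y)\geq(n-1)\big(\sqrt{G(y')}-\sqrt{G(y)}\big)^2 .
\end{equation}
This is clear if $y=0$. Otherwise put $a=\sqrt{G(y')/G(y)}$. The function $G^{1/n}$ is convex by \eqref{f2}, so $G'(y)(y'-y)\leq nG(y)(a^{2/n}-1)$. The weighted arithmetic-geometric mean inequality gives $na^{2/n}\leq(2-n)a^2+2(n-1)a$, and \eqref{breg} follows. Now write
\[
\delta\La_\delta u(x)=\int\pi_\delta(x,x')(u(x)-u(x'))\,dx'+(1-\Pi_\delta1)u(x),
\]
and apply \eqref{breg} with $y=u(x)$ and with $y'=u(x')$ and $y'=0$.
\end{proof}

\section{Existence of infinite-energy solutions}\label{s.ex}
From now on \eqref{f1}, \eqref{f2} and \eqref{range} are in force. We write $\xi_u=(u,\Dt u)$ and $H=1+|g|^2_{2,0}$. For $0\leq s\leq2$ we introduce the phase spaces
\[
\Phi_s=\{\xi\in\E_b:E_s(\xi)<\infty\},\qquad E_s(\xi)=|\La u_0|^2_{2,s}+|u_1|^2_{2,s}+|G(u_0)|_{1,s}.
\]
The energy space is $\Phi_0$. Equation \eqref{eq} takes the form
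\[
\Dt^2u+\gamma\La\Dt u+\La^2u=N,\qquad N:=R-G'(u),\qquad R:=g+(1-\lambda_0)u-f_0(u),
\]
and \eqref{f2} gives
\begin{equation}\label{R}
|R|\leq|g|+C+C\sqrt{G(u)}.
\end{equation}

\begin{Def}\label{def sol}
An infinite-energy solution (briefly, a solution) on $[0,T]$ is a function $u$ such that $\xi_u$ is weakly continuous in $\HH^1_\phi\times\HH^0_\phi$, $\xi_u(0)=\xi_0$,
\[
\sup_{t\leq T}E_0(\xi_u(t))+\sup_{x_0}\int_0^T\Big(\|\Dt u\|^2_{1/2,\phi}+(\phi^2,|f(u)u|)\Big)dt<\infty,
\]
and, for all $t\leq T$ and $\psi\in C_0^\infty([0,T]\times\Omega)$,
\begin{equation}\label{weak}
(\Dt u,\psi)\Big|_0^t+\int_0^t\Big((\gamma\Dt u+\La u,\La\psi)-(\Dt u,\Dt\psi)\Big)d\tau=\int_0^t(N,\psi)\,d\tau .
\end{equation}
\end{Def}
No energy inequality is required. Under \eqref{f3} the condition on $f(u)u$ follows from the bound on $E_0$.

\begin{theorem}\label{th ex}
For every $\xi_0\in\Phi_0$ problem \eqref{eq} has a solution defined for all $t\geq0$. There is $\beta>0$ such that every solution satisfies
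\begin{equation}\label{diss}
E_0(\xi_u(t))+\sup_{x_0}\int_{\max\{0,t-1\}}^t\Big(\|\Dt u\|^2_{1/2,\phi}+(\phi^2,|f(u)u|)\Big)d\tau\leq CE_0(\xi_0)e^{-\beta t}+CH .
\end{equation}
\end{theorem}
The proof is in the Appendix. It relies on Section \ref{s.reg} and Lemma \ref{lem sm}, which do not use the theorem.

We record some consequences of the definition. Since $\phi^2N\in L^1((0,T)\times\Omega)$, identity \eqref{weak} extends to all $\psi=\phi^2y$ with
\begin{equation}\label{test}
y\in L^2(0,T;\HH^1_\phi)\cap H^1(0,T;\HH^0_\phi),\qquad \phi^2Ny\in L^1((0,T)\times\Omega).
\end{equation}
Indeed, a bounded $y$ is the limit in these spaces of a uniformly bounded sequence of test functions. A general $y$ is reached by truncation and dominated convergence.

Let $b=\gamma/2$ and $\omega_\pm=b\pm\sqrt{b^2-1}$. Then $\omega_++\omega_-=\gamma$, $\omega_+\omega_-=1$ and $\re\omega_\pm/|\omega_\pm|=\min\{1,b\}$. The operator
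\[
W(t)=t\int_0^1e^{-t(\tau\omega_++(1-\tau)\omega_-)\La}\,d\tau
\]
solves $W''+\gamma\La W'+\La^2W=0$ with $W(0)=0$ and $W'(0)=1$. By Proposition \ref{prop ker},
\begin{equation}\label{W}
|\La^j\Dt^iW(t)y|\leq Ct^{1-i-j}P_t*|y|.
\end{equation}
For $\psi_0\in C_0^\infty(\Omega)$ the function $\psi(\tau)=W(t-\tau)\psi_0$ is therefore admissible in \eqref{weak}. This gives, for every solution,
\begin{equation}\label{duh}
u(t)=u_{\rm lin}(t)+\int_0^tW(t-\tau)N(\tau)\,d\tau,\qquad u_{\rm lin}(t)=W'(t)u_0+W(t)(u_1+\gamma\La u_0).
\end{equation}
By \eqref{W}, the equation for $W$ and Lemma \ref{lem P},
\begin{equation}\label{lin}
\|\xi_{u_{\rm lin}}(t)\|_{\E_b}+t^{1/2}\|u_{\rm lin}(t)\|_{L^\infty}\leq C\|\xi_0\|_{\E_b},\qquad0<t\leq1 .
\end{equation}

\begin{rem}\label{rem f}
Let $F(u)=\int_0^uf$. Condition \eqref{f2} holds whenever $F>0$ and $Ff'\geq\sigma f^2$ for large $|u|$, which covers the examples in the Introduction. To see this, note that by the Cauchy--Schwarz inequality the property $GG''\geq\sigma(G')^2$ passes to sums of non-negative convex functions. The function $G_0=(|u|+\sqrt{1+u^2}-1)^2$ satisfies $2\leq G_0''\leq C$, and $2G_0G_0''>(G_0')^2$ for $u\neq0$. So one can take $G=\chi F+LG_0$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ for large $|u|$, and $L$ is large. The term $f_0$ also admits functions such as $u^7+u^4\sin(u^4)$, whose derivative is not bounded below.
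\end{rem}

\section{Extra regularity: a model case}\label{s.model}
This section is formal and is not used in the proofs. Let $\Omega=\R^3$ and $R=0$.

If $\gamma=2$, then $v=\Dt u+\La u$ solves $\Dt v+\La v=-G'(u)$. In the equation for $\en=\frac12v^2+G(u)$ the two terms $\pm vG'(u)$ cancel. By the C\'ordoba--C\'ordoba inequality,
\[
\Dt\en=-v\La v-G'(u)\La u\leq-\La\en .
\]
So $\en(t)\leq p_t*\en(0)$, and $u$ is bounded regardless of the growth of $G$.

For $\gamma\neq2$ the cancellation survives, but this maximum principle is lost. If $\gamma>2$, the components of the system diffuse at different rates and $\Dt\en\leq-\La(a\en)$ with a variable coefficient $a>0$. As for reaction-diffusion systems with control of mass \cite{P}, one should then apply $\La^{-1}$, which leads to the weight $k_r$. If $\gamma<2$, the rates $\omega_\pm$ are complex. Proposition \ref{prop key} shows that $p_r^\alpha$ is still a good weight for $\alpha\leq\gamma/2$. It has size $r^{-3\alpha}$ on a ball of radius $r$, which explains the exponent $\frac32\gamma$ in \eqref{range}.

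\section{Extra regularity: the general case}\label{s.reg}
Let $u$ be an arbitrary solution on $[0,T]$. Define
\begin{equation}\label{def e}
\begin{gathered}
z_\pm=\Dt u+\omega_\mp\La u,\qquad v=\tfrac12(z_++z_-)=\Dt u+b\La u,\qquad\rho=\sqrt{G(u)},\\
\en=\tfrac14|z_+|^2+\tfrac14|z_-|^2+\rho^2=\tfrac12v^2+\tfrac12|1-b^2|(\La u)^2+G(u).
\end{gathered}
\end{equation}
Taking $\psi=\Pi_\delta\psi_0$ in \eqref{weak}, we see that $z_\pm^\delta=\Pi_\delta z_\pm$ satisfies
\begin{equation}\label{zeq}
\Dt z^\delta_\pm+\omega_\pm\La z^\delta_\pm=\Pi_\delta N\quad\text{in }L^1(0,T;L^1(\phi^2dx)).
\end{equation}

\begin{lemma}\label{lem 3/2}
The functions $\La u$, $z_\pm$ and $\rho$ belong to $L^2(0,T;\HH^{1/2}_\phi)$.
\end{lemma}
\begin{proof}
Let $y=\La_\delta u=\delta^{-1}(u-\Pi_\delta u)$. Since $u\in L^\infty(0,T;L^6_b)$, the function $\Pi_\delta u$ is bounded by Lemma \ref{lem P}. As $\phi^2Nu$ is integrable, $y$ satisfies \eqref{test}. We put $\psi=\phi^2y$ in \eqref{weak} and estimate the terms uniformly in $\delta$.

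We have $\|\phi y\|\leq\|\phi\La u\|$, so the boundary terms and $(R,\phi^2y)$ are bounded. By \eqref{form} and Lemma \ref{lem Pi}(i),
\[
|(\Dt u,\phi^2\Dt y)|+\gamma|(\Dt u,\La(\phi^2y))|\leq C\|\Dt u\|^2_{1/2,\phi}+\tfrac14\|y\|^2_{1/2,\phi}.
\]
Since $\La u=y+\delta\La y$ and $|\nabla\phi|\leq\eb\phi$,
\[
(\La u,\La(\phi^2y))=(\La y,\phi^2y)+\delta\big((\nabla y,\nabla(\phi^2y))+\|\phi y\|^2\big)\geq\tfrac12\|y\|^2_{1/2,\phi}.
\]
Finally, Lemma \ref{lem conv} and $\La_\delta\phi^2\geq0$ give $(G'(u),\phi^2y)\geq\sigma(\phi^2,D_\delta(\rho))$. Hence
\[
\sup_\delta\int_0^T\Big(\|\La_\delta u\|^2_{1/2,\phi}+\sigma(\phi^2,D_\delta(\rho))\Big)dt<\infty .
\]
The claim follows from weak compactness, Lemma \ref{lem Pi}(ii) and Fatou's lemma.
\end{proof}

Fix $s\in(1-\frac4q,s_*)$ and choose the weight as follows:
\[
\begin{array}{llll}
\text{Case A ($\sigma=\frac12$ and $\gamma\leq2$):}&h=p,&\alpha=s/3,&\nu=b/\alpha;\\[2pt]
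\text{Case B (otherwise):}&h=k,&\alpha=s/2,&\nu=\min_\pm\re\omega_\pm .
\end{array}
\]
In both cases $4\eb\leq\alpha<\min\{1,b\}=\re\omega_\pm/|\omega_\pm|$.

\begin{theorem}[Monotonicity formula]\label{th mon}
Let $r>0$, $x_0\in\R^3$ and $\zeta(t,x)=h_{r+\nu(T-t)}(x-x_0)^\alpha$. Every solution on $[0,T]$ satisfies
\begin{equation}\label{mon}
(\zeta(t),\en(t))\leq(\zeta(0),\en(0))+\int_0^t(\zeta v,R)\,d\tau,\qquad0\leq t\leq T .
\end{equation}
\end{theorem}
\begin{proof}
Let $m$ be as in Proposition \ref{prop key}, at the parameter $r+\nu(T-t)$. Then $\Dt\zeta=\alpha\nu m\zeta$. Uniformly in $t$, the function $m$ is bounded and $\zeta/\phi^2$ is bounded and Lipschitz.

\emph{Step 1: a truncated identity.} The product $vG'(u)$ is not known to be integrable, so we truncate $\en$. Take a smooth $\chi:\R_+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $X_n(a)=\int_0^a\chi(\tau/n)d\tau$. Put
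\[
U=(\tfrac12z_+,\tfrac12z_-,\rho),\qquad\text{so that }\en=|U|^2,\qquad\text{and}\qquad\chi_n=\chi(\en/n).
\]
Define $U^\delta,\en^\delta,\chi_n^\delta,v^\delta$ by replacing $z_\pm$ with $z_\pm^\delta$ and keeping $\rho$. For almost every $x$, the functions $z^\delta_\pm$ and $u$ are absolutely continuous in time. By \eqref{zeq} and $\Dt u=v-b\La u$,
\begin{equation}\label{chain}
\Dt X_n(\en^\delta)=\chi_n^\delta\Big(-\frac12\sum_\pm\re\big[\omega_\pm\overline{z^\delta_\pm}\La z^\delta_\pm\big]+v^\delta\Pi_\delta N+G'(u)(v-b\La u)\Big).
\end{equation}
We multiply by $\zeta$, integrate, and let $\delta\to0$ with $n$ fixed.

By Lemmas \ref{lem Pi} and \ref{lem 3/2}, $U^\delta\to U$ in $L^2(0,T;\HH^{1/2}_\phi)$, and also in $\HH^0_\phi$ at each time. Moreover $\Pi_\delta N\to N$ in $L^1(\phi^2dx\,dt)$. The maps $U\mapsto\chi(|U|^2/n)U$ are Lipschitz uniformly in $n$. So by Lemma \ref{lem Pi}(iii), $\chi_n^\delta U^\delta\to\chi_nU$ weakly in $L^2(0,T;\HH^{1/2}_\phi)$. Together with \eqref{form}, this handles the first term in \eqref{chain}. In the other two terms, the factors $\chi_n^\delta v^\delta$ and $\chi_n^\delta G'(u)$ are bounded uniformly in $\delta$ and converge almost everywhere along a subsequence. Since $N+G'(u)=R$, we obtain
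\begin{multline}\label{ren}
(\zeta,X_n(\en))\Big|_0^t=\int_0^t\Big(\alpha\nu(m\zeta,X_n(\en))-\frac12\sum_\pm\re\big[\omega_\pm(\La z_\pm,\zeta\chi_n\bar z_\pm)\big]\\
-b(\zeta\chi_nG'(u),\La u)+(\zeta\chi_nv,R)\Big)d\tau .
\end{multline}

\emph{Step 2: the potential term.} By Lemma \ref{lem conv} and the inequality $\La_\delta(\rho^2)\leq2\rho\La_\delta\rho$,
\[
\chi_nG'(u)\La_\delta u+2(1-\chi_n)\rho\La_\delta\rho\geq\begin{cases}2\rho\La_\delta\rho&\text{in Case A},\\ \La_\delta(\rho^2)&\text{in Case B}.\end{cases}
\]
We integrate against $\zeta$ and let $\delta\to0$, recalling that $\chi_nG'(u)$ is bounded. In Case A we apply Proposition \ref{prop key}(i) with $\omega=1$, and in Case B we apply Proposition \ref{prop key}(ii). For almost every time this gives
\begin{equation}\label{pot}
(\zeta\chi_nG'(u),\La u)\geq\vartheta(m\zeta,\rho^2)-2(\La\rho,\zeta(1-\chi_n)\rho),
\end{equation}
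where $\vartheta=1$ in Case A and $\vartheta=\alpha$ in Case B.

\emph{Step 3: removing the truncation.} Insert \eqref{pot} in \eqref{ren} and let $n\to\infty$. Then $X_n(\en)$ increases to $\en$. By Lemma \ref{lem Pi}(iii), $\chi_nU\to U$ weakly in $L^2(0,T;\HH^{1/2}_\phi)$. In particular, the time integral of the last term in \eqref{pot} tends to zero. Applying Proposition \ref{prop key}(i) to $z_\pm$ in the limit, we arrive at
\[
(\zeta,\en)\Big|_0^t\leq\int_0^t\big((m\zeta,J)+(\zeta v,R)\big)d\tau,\qquad J=\frac14\sum_\pm(\alpha\nu-\re\omega_\pm)|z_\pm|^2+(\alpha\nu-b\vartheta)\rho^2 .
\]
In Case A we have $\re\omega_\pm=b=\alpha\nu$, so $J=0$. In Case B we have $m=p/k>0$, and $J\leq0$ because $\alpha<1$, $\nu\leq\re\omega_\pm$ and $\nu\leq b$. This proves \eqref{mon}.
\end{proof}

\begin{cor}\label{cor mor}
For $0<t\leq\min\{1,T\}$ every solution satisfies
\begin{equation}\label{mor1}
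|\en(t)|_{1,0}+t^s|\en(t)|_{1,s}+t\,|u(t)|^2_{q+2,s}\leq C(E_0(\xi_0)+H).
\end{equation}
If $\xi_0\in\Phi_{s'}$ with $s'>s$, then also
\begin{equation}\label{mor2}
|\en(t)|_{1,s}+|u(t)|^2_{q+2,s}\leq C(E_{s'}(\xi_0)+H).
\end{equation}
\end{cor}
\begin{proof}
Apply Theorem \ref{th mon} with $T=t$ and $r\leq1$, and let $I(\tau)=(\zeta(\tau),\en(\tau))$. By \eqref{h},
\[
\zeta(\tau,x)\leq C(r+t-\tau+|x-x_0|)^{-s}e^{-\alpha|x-x_0|/2},\qquad \zeta(t,\cdot)\geq cr^{-s}\ \text{ on }B^r_{x_0}.
\]
Together with \eqref{R} and $v^2\leq2\en$, this gives $|(\zeta v,R)|\leq CI+CH^{1/2}(t-\tau)^{-s/2}I^{1/2}$. As $s<2$, Gronwall's lemma yields $\sup I\leq CI(0)+C(H\sup I)^{1/2}$. Therefore
\[
r^{-s}\int_{B^r_{x_0}}\en(t)\,dx\leq C(I(0)+H).
\]
We have $I(0)\leq C(r+t)^{-s}E_0(\xi_0)$, and summation over dyadic annuli gives $I(0)\leq CE_{s'}(\xi_0)$. This proves the bounds on $\en$.

To estimate $u$ we use
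\[
u(t)=e^{-bt\La}u_0+\int_0^te^{-b(t-\tau)\La}v(\tau)\,d\tau .
\]
Proposition \ref{prop ker} and Lemma \ref{lem P} give
\[
|e^{-b\tau\La}y|_{q+2,s}\leq C\tau^{-\mu}|y|_{2,s},\qquad\mu=(3-s)\Big(\frac12-\frac1{q+2}\Big).
\]
The inequality $\mu<1$ is equivalent to $s>1-\frac4q$. Now \eqref{mor1} follows from $\mu+\frac s2\leq\frac32$ and $\|e^{-bt\La}u_0\|_{L^\infty}\leq Ct^{-1/2}|u_0|_{6,0}$. For \eqref{mor2} we need in addition $|u_0|^2_{q+2,s}\leq CE_s(\xi_0)$. This is obtained in the same way from
\begin{equation}\label{u0}
u_0=e^{-\La}u_0+\int_0^1e^{-\tau\La}\La u_0\,d\tau .\qedhere
\end{equation}
\end{proof}

If $q<\infty$, H\"older's inequality gives
\begin{equation}\label{V}
\big||u|^q\big|_{1,1+\eta}\leq C|u|^q_{q+2,s},\qquad1+\eta=\frac{sq+6}{q+2}\in(1,3).
\end{equation}
Thus $|u|^q$ is a potential of Kato type. The next lemma is the usual iteration for such potentials, cf.\ \cite{AS}.

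\begin{lemma}\label{lem kato}
Let $T\leq1$ and $0<\eta\leq2$. Let $V\geq1$ and $w\geq0$ be functions on $(0,T)\times\Omega$ with $|V(t)|_{1,1+\eta}\leq L$ and $\phi^2Vw\in L^1$. Suppose that
\[
w(t)\leq at^{-1/2}+\mathcal Tw(t),\qquad\mathcal Tw(t):=\int_0^t(t-\tau)P_{t-\tau}*(Vw)(\tau)\,d\tau .
\]
Then $w\leq Q(L)\,at^{-1/2}$ almost everywhere.
\end{lemma}
\begin{proof}
Iteration gives $w\leq a\sum_{j<n}\mathcal T^j(t^{-1/2})+\mathcal T^nw$. By Lemma \ref{lem P}, $\|tP_t*V(\tau)\|_{L^\infty}\leq CLt^{\eta-1}$. Hence
\[
\mathcal T^j(t^{-1/2})\leq\frac{(CL\,\Gamma(\eta))^j\,\Gamma(1/2)}{\Gamma(j\eta+1/2)}\,t^{j\eta-1/2},
\]
and the series is at most $Q(L)t^{-1/2}$. Since $\phi^2(x)\leq e^{2\eb|x-x'|}\phi^2(x')$, the same lemma with a smaller $c_0$ gives $tP_t*(\phi^2V(\tau))\leq CLt^{\eta-1}\phi^2$. By Fubini's theorem, the norm of $\mathcal T$ in $L^1(e^{-\lambda t}\phi^2V\,dx\,dt)$ is at most $CL\lambda^{-\eta}$. For large $\lambda$ it follows that $\mathcal T^nw\to0$ in this space.
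\end{proof}

\begin{theorem}\label{th bdd}
Every solution is bounded for $t>0$, and
\[
\|u(t)\|_{L^\infty}\leq Q\big(t^{-1}+E_0(\xi_0)+H\big),\qquad0<t\leq\min\{1,T\}.
\]
If $s_*>1$, the right-hand side can be replaced by $Ct^{-1/2}(E_0(\xi_0)+H)^{1/2}$.
\end{theorem}
\begin{proof}
If $s_*>1$ we may take $q=\infty$, and the claim is contained in \eqref{mor1}. Otherwise $q<\infty$ and $\gamma\leq1$. Then \eqref{def e} and \eqref{mor1} control $\|\xi_u(t/2)\|_{\E_b}$, and also $|u|_{q+2,s}$ on $[t/2,t]$. We use \eqref{duh} with initial time $t/2$, noting that
\[
|N|\leq|g|+C+C(1+|u|^q)|u|,\qquad\|\tau P_\tau*(1+|g|)\|_{L^\infty}\leq C\tau^{-1/2}H^{1/2}.
\]
By \eqref{W}, \eqref{lin} and \eqref{V}, Lemma \ref{lem kato} applies with $w=|u|$ and $V=C(1+|u|^q)$. Here $\phi^2Vw$ is integrable because $|u|_{q+2,0}$ is bounded. The resulting estimate extends to the time $t$ by weak continuity.
\end{proof}

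\section{Uniqueness of infinite-energy solutions}\label{s.u}
Uniqueness holds in the whole class of Definition \ref{def sol}. Only the data are subject to an extra condition.

\begin{theorem}\label{th uniq}
Let $1-\frac4q<s'\leq2$, and let $u^1,u^2$ be solutions on $[0,T]$ with data $\xi^1_0,\xi^2_0\in\Phi_{s'}$. Then, for $0<t\leq T$,
\[
\|\xi_{u^1}(t)-\xi_{u^2}(t)\|_{\E_b}\leq Q\big(t+t^{-1}+E_{s'}(\xi_0^1)+E_{s'}(\xi^2_0)+H\big)\,\|\xi^1_0-\xi^2_0\|_{\E_b}.
\]
In particular, each $\xi_0\in\Phi_{s'}$ generates exactly one solution.
\end{theorem}
\begin{proof}
Choose $s$ with $1-\frac4q<s<\min\{s',s_*\}$. Let $w=u^1-u^2$ and $a=\|\xi_0^1-\xi_0^2\|_{\E_b}$, and let $N^1,N^2$ be the two right-hand sides. On $(0,\min\{1,T\})$ we have $|N^1-N^2|\leq V|w|$. If $q<\infty$ we take $V=C(1+|u^1|^q+|u^2|^q)$. If $q=\infty$, both solutions are bounded by \eqref{mor2} and we take $V$ constant.

By \eqref{mor2} and \eqref{V}, the norm $|V|_{1,1+\eta}$ is bounded up to $t=0$ and $\phi^2Vw$ is integrable. So \eqref{duh}, \eqref{lin} and Lemma \ref{lem kato} give
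\[
\|w(\tau)\|_{L^\infty}+|N^1(\tau)-N^2(\tau)|_{1,0}\leq La\tau^{-1/2},
\]
where $L$ depends only on $E_{s'}(\xi^i_0)$ and $H$.

Let $t\leq1$. We apply $\La$ and $\Dt$ to formula \eqref{duh} for $w$. The kernels under the integral are then bounded by $CP_{t-\tau}$. For $\tau<t/2$ we use $|P_{t-\tau}*y|_{2,0}\leq Ct^{-3/2}|y|_{1,0}$. For $\tau>t/2$ we use that $V$ is bounded, by Theorem \ref{th bdd}. This proves the estimate for $t\leq1$.

For $t\geq1$ both solutions are uniformly bounded, by \eqref{diss} and Theorem \ref{th bdd} with initial time $t-1$. There $|N^1-N^2|$ is at most a constant times $|w|$, and Gronwall's lemma applied to \eqref{duh} in $\E_b$ finishes the proof.
\end{proof}

\section{Smoothing property of infinite-energy solutions}\label{s.sm}
Let $\E^1_b$ be the space of $\xi\in\E_b$ with $\|\xi\|_{\E^1_b}:=\|(\La u_0,\La u_1)\|_{\E_b}<\infty$. This norm is equivalent to $|Au_0|_{2,0}+|\La u_1|_{2,0}$. For uniformly smooth domains it is therefore the space $H^2_b\times H^1_b$, with Dirichlet conditions, used in \cite{S}. From $|y|_{2,2}\leq C|y|_{6,0}$, \eqref{u0} and Lemma \ref{lem P} we get
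\begin{equation}\label{emb}
\|u_0\|_{L^\infty}+E_2(\xi)\leq Q(\|\xi\|_{\E^1_b}).
\end{equation}

\begin{lemma}\label{lem sm}
Let $u$ be a solution on $[0,T]$ and $0<t_0<t\leq\min\{t_0+1,T\}$. Then the number $L=\sup_{[t_0,t]}(\|u\|_{L^\infty}+\|\xi_u\|_{\E_b})$ is finite, and
\[
\|\xi_u(t)\|_{\E^1_b}\leq CL(t-t_0)^{-1}+Q(L+H).
\]
\end{lemma}
\begin{proof}
Time shifts of solutions are solutions, so $L<\infty$ by Theorem \ref{th bdd}. On $[t_0,t]$ we then have $|N|_{2,0}\leq Q(L+H)$ and $|N(\tau)-N(t)|_{2,0}\leq Q(L)(t-\tau)$. Write \eqref{duh} with initial time $t_0$. By \eqref{W}, the linear part contributes at most $CL/(t-t_0)$.

In the integral we split $N(\tau)=(N(\tau)-N(t))+N(t)$. The operators $\La^2W(t-\tau)$ and $\La W'(t-\tau)$ have norm at most $C/(t-\tau)$ in $L^2_b$, so the first part contributes at most $Q(L)$. For the second part we use
\[
\La^2\int_0^aW\,d\tau=1-W'(a)-\gamma\La W(a),\qquad\La\int_0^aW'\,d\tau=\La W(a),\qquad a=t-t_0 .
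\]
By \eqref{W}, both operators are bounded in $L^2_b$ uniformly in $a$.
\end{proof}

\begin{theorem}\label{th sm}
Every solution with data $\xi_0\in\Phi_0$ satisfies
\[
\|\xi_u(t)\|_{\E^1_b}+\|\xi_{\Dt u}(t)\|_{\E_b}\leq Q\big(t^{-1}+E_0(\xi_0)e^{-\beta t}+H\big),\qquad t>0 .
\]
\end{theorem}
\begin{proof}
For $t\leq1$ apply Lemma \ref{lem sm} with $t_0=t/2$, and bound $L$ by Theorem \ref{th bdd} and \eqref{diss}. For $t>1$ do the same with initial time $t-1$ and use \eqref{diss} once more. The bound for $\Dt^2u$ follows from the equation and \eqref{emb}.
\end{proof}

\section{The attractor}\label{s.a}
Let $1-\frac4q<s\leq2$. By Theorems \ref{th ex}, \ref{th uniq}, \ref{th sm} and by \eqref{emb}, the formula $S_t\xi_0=\xi_u(t)$ defines a semigroup on $\Phi_s$. Every solution with data in $\Phi_0$ is a trajectory of $S_t$ from any positive time on.

We denote by $\E_{loc}$ the topology of $\HH^1_\phi\times\HH^0_\phi$ for a fixed $x_0$. On bounded subsets of $\E_b$ it is the topology of $H^1\times L^2$ convergence on bounded parts of $\Omega$.

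\begin{theorem}\label{th attr}
There is a set $\A$, bounded in $\E^1_b$ and compact in $\E_{loc}$, with the following properties.

(i) $S_t\A=\A$ for all $t\geq0$.

(ii) For every $L>0$ and every $\E_{loc}$-neighbourhood $\mathcal O$ of $\A$ there is $T$ such that every solution with $E_0(\xi_0)\leq L$ satisfies $\xi_u(t)\in\mathcal O$ for $t\geq T$.

(iii) $\A$ consists of the values at $t=0$ of the solutions defined on $\R$ with $\sup_{t\in\R}E_0(\xi_u(t))<\infty$.
\end{theorem}
\begin{proof}
By Theorem \ref{th sm}, a closed ball $\mathcal B$ of $\E^1_b$ absorbs all solutions, uniformly on the sets $\{E_0(\xi_0)\leq L\}$. For $\xi\in\mathcal B$ the zero extensions of $\La u_0$ and $u_1$ are bounded in $H^1_b(\R^3)$. So $\mathcal B$ is compact in $\E_{loc}$ by Rellich's theorem.

Let $\xi^n_0\to\xi_0$ in $\E_{loc}$ with $\xi_0^n\in\mathcal B$. By Step 3 of the Appendix, every subsequence of the corresponding solutions has a further subsequence that converges weakly, at each time, to a solution with data $\xi_0$. By Theorem \ref{th uniq} the limit is $S_t\xi_0$. For $t>0$ the sequence $S_t\xi^n_0$ is bounded in $\E^1_b$, so it converges in $\E_{loc}$. Thus $S_t$ is continuous on $\mathcal B$.

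A semigroup that is continuous on a compact metrisable absorbing set has an attractor, namely the $\omega$-limit set of that set, and the attractor is the union of the complete trajectories lying in the set \cite{BV}. Since $\mathcal B$ absorbs all solutions, (i)--(iii) follow.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Theorem \ref{th ex}]
\emph{Step 1: the dissipative estimate.} Let $F(u)=\int_0^uf$. By \eqref{f2}, both $|f_0(u)u|$ and $|F(u)-G(u)|$ are at most $\frac12G(u)+C(1+u^2)$. Also $G(u)\leq G'(u)u$ by convexity, and $F(u)\geq-\frac{\lambda_0}8u^2-C$ by \eqref{f1}. Combining these facts gives
\begin{equation}\label{F}
cG(u)-\tfrac{\lambda_0}4u^2-C\leq F(u)\leq C(1+G(u))\leq C(1+u^2+|f(u)u|).
\end{equation}

Let $u$ be any solution on $[0,T]$. By Lemma \ref{lem sm}, $\xi_u$ is bounded in $\E^1_b$ on every interval $[t_0,T]$ with $t_0>0$. On such an interval we may multiply \eqref{eq} by $\phi^2(\Dt u+\kappa u)$. With
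\[
\mathbb E=\Big(\phi^2,\ \tfrac12|\Dt u|^2+\tfrac12|\nabla u|^2+\tfrac{\lambda_0}2u^2+F(u)+\kappa u\,\Dt u\Big)
\]
this gives
\begin{multline*}
\frac{d\mathbb E}{dt}+\gamma(\La\Dt u,\phi^2\Dt u)+\kappa\big(\phi^2,|\nabla u|^2+\lambda_0u^2+f(u)u\big)\\
=\kappa\|\phi\Dt u\|^2-\kappa\gamma(\La\Dt u,\phi^2u)+\big(\phi^2g-2\phi\nabla\phi\cdot\nabla u,\ \Dt u+\kappa u\big).
\end{multline*}
We use \eqref{form}, \eqref{F} and $f(u)u\geq|f(u)u|-2M$. Choosing first $\kappa$ and then $\eb$ small in terms of $\gamma$ and $\lambda_0$, we get
\begin{equation}\label{gr}
\frac{d\mathbb E}{dt}+\beta\mathbb E+c\|\Dt u\|^2_{1/2,\phi}+c(\phi^2,|f(u)u|)\leq CH,\qquad t>0 .
\end{equation}
By \eqref{F}, $\mathbb E+C$ is comparable with $1+(\phi^2,|\Dt u|^2+|\La u|^2+G(u))$.

It remains to control $\mathbb E(t)$ as $t\to0$. By Lemma \ref{lem 3/2}, $\phi\La u\in L^2(0,T;D(\La^{1/2}))$. By \eqref{form}, its time derivative lies in the dual space. Hence $\phi\La u\in C([0,T];L^2)$, see \cite{LM}. Since $|\Dt u|^2+G(u)\leq C(\en+|\La u|^2)$, estimate \eqref{mor1} gives
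\[
\limsup_{t\to0}\mathbb E(t)\leq C(E_0(\xi_0)+H).
\]
Integrating \eqref{gr} and taking the supremum over $x_0$ proves \eqref{diss}.

\emph{Step 2: bounded data.} Suppose that $u_0$, $\La u_0$ and $u_1$ are bounded. By \eqref{W} and Lemma \ref{lem P}, $u_{\rm lin}$ and $\int_0^tW(\tau)g\,d\tau$ are bounded on finite time intervals, and $W(t)$ has norm at most $Ct$ in $L^\infty$. The contraction principle gives a bounded local solution of the Volterra equation \eqref{duh}. It can be continued as long as it stays bounded.

For this function $N\in L^\infty(0,T;L^2_b)$. Formula \eqref{duh} defines a weak solution of the linear equation with right-hand side $N$, with $\xi_u\in C([0,T];\HH^1_\phi\times\HH^0_\phi)$ and $\Dt u\in L^2(0,T;\HH^{1/2}_\phi)$, uniformly in $x_0$. Indeed, for smooth compactly supported data and $N$ the corresponding estimate follows from multiplication by $\phi^2\Dt u$ and \eqref{form}, and it extends by density. So $u$ is a solution in the sense of Definition \ref{def sol}. By \eqref{diss} and Theorem \ref{th bdd} it stays bounded, and hence it is global.

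\emph{Step 3: passage to the limit.} Let $u^n$ be global solutions such that $E_0(\xi^n_0)$ is bounded and $\xi_0^n\to\xi_0$ in $\E_{loc}$. By \eqref{diss} and Rellich's theorem, a subsequence converges to some $u$ almost everywhere, and weakly in the linear spaces of Definition \ref{def sol}. Fatou's lemma preserves the bounds on $G(u)$ and $f(u)u$.

As in \cite{Strauss}, the bound on $f(u^n)u^n$ makes $f(u^n)$ locally uniformly integrable, so $f(u^n)\to f(u)$ in $L^1_{loc}$. By \eqref{weak}, it also makes the functions $t\mapsto(\Dt u^n(t),\psi_0)$ equicontinuous for each $\psi_0\in C_0^\infty(\Omega)$. Therefore $\xi_u$ is weakly continuous, $\xi_{u^n}(t)\to\xi_u(t)$ weakly for every $t$, and $u$ is a solution with data $\xi_0$.

Finally, given $\xi_0\in\Phi_0$, take $\xi_0^n=(e^{-\La/n}u_0,e^{-\La/n}u_1)$. These data are as in Step 2 and converge to $\xi_0$ in $\E_{loc}$. By Jensen's inequality, $E_0(\xi^n_0)\leq E_0(\xi_0)$. This proves existence.
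\end{proof}

\end{document}
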